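\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\newterm}{\textsf}
\newcommand{\D}{\mathrm{D}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
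\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Spec}{Spec}

\title[Exceptional Collections for Toric Landau--Ginzburg Models]{Exceptional Collections and Tilting Objects for Toric Landau--Ginzburg Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a potential on a smooth semiprojective toric stack which has degree at most two in a set of multiplicatively independent monomials. We show that its maximally graded factorization category has a full exceptional collection if and only if the critical locus is proper. This contains the existence theorems of Favero--Kaplan--Kelly for invertible polynomials and of Kawamata for toric stacks, and it applies to complete intersection singularities. For models which are proper over the affine space of their monomials, we show that tilting objects need not exist, but that they always do after a sufficiently divisible dilation.
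\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. The maximal symmetry group of a polynomial $W\in\C[x_1,\dots,x_N]$ is
\[
\Gamma_W:=\{(t,s)\in\gm^N\times\gm \mid W(t\cdot x)=sW(x)\}.
\]
A \newterm{toric Landau--Ginzburg model}, or simply a \newterm{model}, is a triple $M=(W,\Gamma,\theta)$ in which:
\begin{enumerate}
\item $\Gamma\subseteq\Gamma_W$ is a closed subgroup on which $\chi(t,s):=s$ is surjective; and
\item $\theta$ is a generic rational character of $G:=\ker(\chi|_\Gamma)\subseteq\gm^N$ (see \S\ref{sec:git}).
\end{enumerate}
Let $U_\theta\subseteq\A^N$ be the semistable locus. Then $W$ is a function on the smooth toric Deligne--Mumford stack $X=[U_\theta/G]$. We write $\D(M)=\D[U_\theta,\Gamma,W]$ for the category of $\Gamma$-equivariant factorizations of $W$, which we take to be idempotent complete.

The best known example is an invertible polynomial $w$, that is, a quasihomogeneous isolated singularity given by $n$ monomials in $n$ variables with invertible exponent matrix. Here $\Gamma=\Gamma_w$, the group $G$ is finite, and $U_\theta=\A^n$. Mirror symmetry relates this model to the transposed polynomial $w^T$. Favero, Kaplan and Kelly \cite[Theorem 1.1]{FKK23} proved that $\D[\A^n,\Gamma_w,w]$ has a full exceptional collection of length the Milnor number $\mu(w^T)$, and a tilting object if the weights of $w^T$ divide its degree. Full strong exceptional collections were constructed by Futaki and Ueda for Fermat sums \cite{FU11}, by Hirano and Ouchi for chains \cite{HO23}, and by Kravets for $n\le3$ \cite{Kra19}. At the opposite extreme $W=0$ lies Kawamata's theorem on projective toric stacks \cite{Kaw06}. Geigle--Lenzing complete intersections \cite{HIMO23} provide a third family of models with exceptional collections.

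Our first result places these in a single class, and decides exactly when a member of the class has a full exceptional collection. Call monomials $m_1,\dots,m_k$ \newterm{independent} if their exponent vectors are linearly independent. They then define a surjection $m\colon\gm^N\to\gm^k$. We say that $G$ is \newterm{large} for $m$ if it meets every connected component of $\ker m$. This is automatic when $W$ is a polynomial in the $m_i$ and $\Gamma=\Gamma_W$.

\begin{theorem}\label{thm:main}
Let $M=(W,\Gamma,\theta)$ be a model with $W=F(m_1,\dots,m_k)$, where the $m_i$ are independent monomials and $F$ is any polynomial of degree at most two. Assume that $\Gamma=\Gamma_W$, or just that $G$ is large for $m$. Then $\D(M)$ has a full exceptional collection if and only if the critical locus of $W$ on $X$ is proper.
\end{theorem}

For an invertible polynomial, $F$ is linear and $G$ is finite. For Kawamata's theorem, $k=0$. The theorem also extends the result of \cite{FKK23} from hypersurfaces to arbitrary codimension.

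\begin{corollary}\label{cor:ci}
Let $R=\C[x_1,\dots,x_n]/(f_1,\dots,f_c)$ be a positively graded isolated complete intersection singularity, with all $f_a$ of order at least two. Let $H\subseteq\gm^n$ be the group of elements which rescale each $f_a$, let $L$ be its character group, and assume $\dim H=1$. Suppose that either
\begin{enumerate}[label=(\alph*)]
\item the $f_a$ have $n+c-1$ terms in total, or
\item the $f_a$ are linear forms in a common set of independent monomials.
\end{enumerate}
Then the graded singularity category $\D^L_{\mathrm{sg}}(R)$ and the bounded derived category of $[(\Spec R\setminus0)/H]$ both have full exceptional collections.
\end{corollary}

We turn to lengths and tilting objects. Call a model \newterm{complete} if $W=m_1+\dots+m_k$ is a sum of independent monomials and $\C[x]^G=\C[m_1,\dots,m_k]$. In this case $X$ is proper over $\A^k$. When $\Gamma=\Gamma_W$, the \newterm{dilation} $M^{(d)}$ is the model given by $W(x_1^d,\dots,x_N^d)$, its maximal symmetry group, and the same open set $U_\theta$.

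\begin{theorem}\label{thm:tilt}
Let $M$ be a complete model.
\begin{enumerate}[label=(\alph*)]
\item $\D(M)$ has a full exceptional collection whose length is the Newton number $\nu(M)$ defined in \eqref{eq:nu}.
\item If $\Gamma=\Gamma_W$, there is an integer $d_0\geq1$ such that $\D(M^{(d)})$ has a tilting object for every positive multiple $d$ of $d_0$.
\item There is a complete model with $\Gamma=\Gamma_W$ and $X$ a smooth surface for which $\D(M)$ has no tilting object.
\end{enumerate}
\end{theorem}

Transposing the exponent matrix makes sense when there are more monomials than variables (compare \cite{Cla17}). It attaches to each Newton nondegenerate singularity $f$ a factorization category $\D_f$, defined in \S\ref{sec:newton}, such that $\D_{w^T}=\D[\A^n,\Gamma_w,w]$. The main theorem of \cite{FKK23} is thus the case $f=w^T$ of parts (a) and (b) below.

\begin{corollary}\label{cor:newton}
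Let $f\in\C[y_1,\dots,y_n]$ have a Newton nondegenerate isolated singularity at the origin.
\begin{enumerate}[label=(\alph*)]
\item $\D_f$ has a full exceptional collection of length $\mu(f)$.
\item If $f$ is quasihomogeneous, then $\D_f$ depends only on the weights and the degree. It has a tilting object if the weights divide the degree.
\item If $f$ contains a pure power of every variable, then $\D_{f(y_1^d,\dots,y_n^d)}$ has a tilting object for all sufficiently divisible $d$.
\end{enumerate}
\end{corollary}

The proof of Theorem~\ref{thm:main} makes no use of the classification of invertible polynomials. From \cite{FKK23} we take the idea of adjoining variables to create new GIT chambers. We then move towards the canonical character, as in the toric Mori program of \cite{Kaw06,BFK19,BDFKK15} (see also \cite{FK18,FKK25}). The enlargement may create new critical points, even a non-proper set of them. We therefore run the induction on direct factors of the categories involved. Its effect is to replace $F(m_1,\dots,m_k)$ by $F$ and its restrictions to coordinate subspaces.

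The tilting objects are built by universal extensions, following Hille and Perling \cite{HP14} and the gluing of silting objects of Aihara and Iyama \cite{AI12}. In the absence of a potential, tilting bundles on blow-ups are constructed in \cite{TB}. Factorization categories have no standard $t$-structure to compare with, and the dilation serves to supply an approximate one.

\begin{remark}
Neither hypothesis of Theorem~\ref{thm:main} can be removed. For $W=x_1^3+x_2^3+x_3^3$ and $\Gamma=\gm$, the category $\D(M)$ is the derived category of an elliptic curve \cite{Orl09}, which has no exceptional objects. With $m_i=x_i$, the group is large and $\deg F=3$. With $m_i=x_i^3$, the polynomial $F$ is linear and the group is not large.
\end{remark}

\begin{remark}
We do not know whether $\D_f$ has a tilting object for every nondegenerate singularity $f$. The fan of the example in Theorem~\ref{thm:tilt}(c) does not come from a Newton diagram. We also do not claim that the tilting objects of Theorem~\ref{thm:tilt}(b) are sums of exceptional objects.
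\end{remark}

\section{Background}

\subsection{Symmetry groups of monomials}

To \newterm{restrict} $(W,\Gamma)$ to a coordinate subspace means to set the other variables to zero and to replace $\Gamma$ by its image after forgetting these coordinates. We then retain those $m_i$ which do not become zero.

\begin{lemma}\label{lem:large}
The group $G$ is large for $m$ if and only if every $G$-invariant Laurent monomial which is a product of rational powers of the $m_i$ is a product of integral powers of them. Consequently, largeness is preserved by discarding some of the $m_i$ and by restriction, and it holds for complete models.
\end{lemma}

\begin{proof}
Let $A\subseteq\Z^N$ be generated by the exponents of the $m_i$, and let $\Lambda\subseteq\Z^N$ consist of the exponents of invariant Laurent monomials. The characters of the component group of $\ker m$ form the group $(A_\Q\cap\Z^N)/A$. Such a character is trivial on $G\cap\ker m$ exactly when it lies in $A+\Lambda$. So largeness means $A_\Q\cap(A+\Lambda)=A$, that is, $A_\Q\cap\Lambda\subseteq A$. This condition passes to subsets of the $m_i$, by independence, and to restrictions. To verify it for a complete model, multiply the Laurent monomial by a high power of $m_1\cdots m_k$.
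\end{proof}

\subsection{Exceptional collections, silting and tilting}

All triangulated categories below are $\C$-linear and idempotent complete. One is \newterm{Ext-finite} if $\bigoplus_i\Hom(E,E'[i])$ is always finite-dimensional. A full exceptional collection is a semi-orthogonal decomposition into finitely many copies of $\D^b(\C)$, and its existence implies Ext-finiteness. A \newterm{direct factor} is a component of a completely orthogonal decomposition.

\begin{lemma}\label{lem:factor}
If $\cC$ is a direct factor of $\langle\mathcal A_1,\dots,\mathcal A_s\rangle$, then $\cC\cap\mathcal A_i$ is a direct factor of $\mathcal A_i$, and $\cC=\langle\cC\cap\mathcal A_1,\dots,\cC\cap\mathcal A_s\rangle$.
\end{lemma}

\begin{proof}
Each $\mathcal A_i$ is closed under summands, hence under the projection to $\cC$. Apply this projection to the semi-orthogonal filtration of an object of $\cC$.
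\end{proof}

Let $\mathcal T$ be Ext-finite. An object $T$ is \newterm{silting} if it split-generates $\mathcal T$ and $\Hom(T,T[i])=0$ for $i>0$. Its \newterm{aisle} is
\[
\cU_T:=\{E\mid\Hom(T,E[i])=0\text{ for all }i>0\}.
\]
This is the smallest subcategory which contains $T$ and is closed under $[1]$, extensions and summands \cite[\S2]{AI12}. A silting object is \newterm{tilting} if moreover $\Hom(T,T[i])=0$ for $i<0$ and $\operatorname{End}(T)$ has finite global dimension. The next lemma is essentially contained in \cite{AI12}.

\begin{lemma}\label{lem:silting}
Let $\mathcal T$ be Ext-finite.
\begin{enumerate}[label=(\alph*)]
\item Suppose that each component of a semi-orthogonal decomposition of $\mathcal T$ has a silting object. Then $\mathcal T$ has a silting object whose aisle is generated, under extensions and summands, by the given aisles.
\item Suppose that $\mathcal T$ has a dg enhancement, a full exceptional collection, and Serre functor $\mathsf S$. Then a silting object $T$ is tilting if and only if $\mathsf S\,\cU_T\subseteq\cU_T$.
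\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to treat $\langle\mathcal A,\mathcal B\rangle$ with silting objects $A$ and $B$. Start with $A'=A$. Let $s\ge1$ be maximal with $V=\Hom(A',B[s])\ne0$, and replace $A'$ by the fibre of $A'\to V^*\otimes B[s]$. The new object has no maps to $B[i]$ for $i\ge s$. After finitely many steps we get a triangle $B'\to A'\to A$, where $B'$ is in the aisle of $B$ and $\Hom(A',B[i])=0$ for $i>0$. For $i>0$ there are then no maps from $A'\oplus B$ to $B[i]$ or to $B'[i]$. There are none to $A[i]$ either, because $\Hom(\mathcal B,\mathcal A)=0$. Thus $A'\oplus B$ is silting, and the triangle identifies its aisle.

(b) By Serre duality, $\mathsf ST\in\cU_T$ if and only if $T$ has no negative self-extensions. In that case $\mathcal T$ is the category of perfect complexes over $\operatorname{End}(T)$. Since it has a full exceptional collection, it is right admissible in the bounded derived category of finite-dimensional modules. Its right orthogonal there is zero. So every such module is perfect, and the global dimension is finite.
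\end{proof}

\subsection{Factorization categories}

We use the following standard facts \cite{BFK14,FK18,FKK23}. The category $\D[U,\Gamma,W]$ consists of the compact objects in the derived category of quasi-coherent factorizations, and $[2]=-\otimes\cO(\chi)$. An equivariant coherent sheaf killed by $W$ defines an object. Every object is supported on the critical locus, which lies in $W^{-1}(0)$, and an object with empty support is zero. The sheaves on the reduced critical locus split-generate. Restriction to an invariant open neighbourhood of the critical locus is an equivalence. If the critical locus of a model is proper, then $\D(M)$ is Ext-finite, with Serre functor
\[
\mathsf S=-\otimes\omega_X[\dim X]
\]
by \cite[\S2]{FK18}.

\begin{lemma}\label{lem:proper}
Let $M$ be a model.
\begin{enumerate}[label=(\alph*)]
\item If $\bigoplus_i\Hom(E,E[i])$ is finite-dimensional, then the support of $E$ in $X$ is proper.
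\item Some object of $\D(M)$ has the whole critical locus as its support.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The ring $\C[x]^G$ is graded by the powers of $\chi$, so it acts on $\bigoplus_i\Hom(E,E[i])$. The annihilator of the identity has finite codimension. Hence $\supp E$ lies over a finite subset of $\Spec\C[x]^G$, and $X$ is proper over this scheme.

(b) Take the structure sheaf of the reduced critical locus. The claim is clear if $W=0$. Otherwise, at each generic point this sheaf is the residue field of a singular local ring of $W^{-1}(0)$, and so it is not perfect there.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $j\colon U\to\widetilde U$ be an equivariant open immersion. Let $\cC$ be a direct factor of $\D[U,\Gamma,W]$ whose objects have supports which are closed in $\widetilde U$. Then $j_*$ identifies $\cC$ with a direct factor of $\D[\widetilde U,\Gamma,W]$.
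\end{lemma}

\begin{proof}
For $E\in\cC$, the object $j_*E$ vanishes on $\widetilde U\setminus\supp E$. Mayer--Vietoris for this open set and $U$ gives $\Hom(j_*E,E')=\Hom(E,j^*E')$ for all quasi-coherent $E'$. So $j_*E$ is compact. Moreover, $j^*$ followed by the projection to $\cC$ is both left and right adjoint to the fully faithful functor $j_*|_\cC$. The left and right orthogonals of $j_*\cC$ therefore agree.
\end{proof}

\subsection{Geometric invariant theory}\label{sec:git}

Put $r=\dim G$. The weights $\beta_1,\dots,\beta_N$ of the variables span the space $\widehat G_\Q$ of rational characters. A \newterm{wall} is a hyperplane spanned by weights, and $\theta$ is \newterm{generic} if it lies on no wall. A subset $J\subseteq\{1,\dots,N\}$ is \newterm{stable} if $\theta$ lies in the cone generated by the $\beta_j$ with $j\in J$. Then
\[
U_\theta=\{x\mid\{j: x_j\neq0\}\text{ is stable}\}.
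\]
Put $\kappa=-\sum_j\beta_j$. A model is \newterm{minimal} if $\kappa$ lies in the closure of the chamber of $\theta$.

An \newterm{enlargement} of $(W,\Gamma)$ is a pair $(\widetilde W,\widetilde\Gamma)$ with additional variables $z_1,\dots,z_s$ such that $\widetilde W(x,1)=W(x)$, the subgroup of $\widetilde\Gamma$ fixing all $z_i$ is $\Gamma$, and $\widetilde G\to\gm^s$ is surjective.

\begin{lemma}\label{lem:enlarge}
Given a model and an enlargement, there is a generic $\tilde\theta$ such that $[U_\theta/\Gamma]$ is the open substack $\{z_1\cdots z_s\ne0\}$ of $[U_{\tilde\theta}/\widetilde\Gamma]$.
\end{lemma}

\begin{proof}
The weights $\zeta_i$ of the $z_i$ form a basis of the rational characters of $\widetilde G$ which vanish on $G$. Lift $\theta$, add a large multiple of $\sum\zeta_i$, and perturb. Then $J$ is stable for $\theta$ if and only if $J$ together with all the new indices is stable for $\tilde\theta$. Now use $\widetilde G$ to set $z=1$.
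\end{proof}

Let $\theta_0$ lie on exactly one wall $\lambda^\perp$, where $\lambda\colon\gm\to G$ is injective. Let $\theta_\pm$ be nearby characters with $\pm\langle\lambda,\theta_\pm\rangle>0$, and put
\[
M_\pm=(W,\Gamma,\theta_\pm),\qquad c_j=\langle\lambda,\beta_j\rangle,\qquad c=\sum_jc_j.
\]
Let $(W_0,\Gamma_0)$ be the restriction of $(W,\Gamma)$ to the subspace fixed by $\lambda$. Then $M_0=(W_0,\Gamma_0,\theta_0)$ is a model, which we call the \newterm{wall model}. The kernel of $\Gamma\to\Gamma_0$ has identity component $\lambda(\gm)$. Let $\ell$ be its number of components.

\begin{theorem}[Ballard--Favero--Katzarkov]\label{thm:wall}
If $c\ge0$, there is a semi-orthogonal decomposition
\[
\D(M_+)=\langle\underbrace{\D(M_0),\dots,\D(M_0)}_{c\ell},\D(M_-)\rangle.
\]
\end{theorem}

\begin{proof}
By \cite[Theorem 3.5.2]{BFK19}, the complement of $\D(M_-)$ consists of $c$ copies of the category of $\Gamma/\lambda(\gm)$-equivariant factorizations on the $\theta_0$-semistable fixed locus. A subgroup of order $\ell$ acts trivially on this locus and lies in $\ker\chi$. All of its characters extend to $\Gamma/\lambda(\gm)$, so each copy splits into $\ell$ copies of $\D(M_0)$.
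\end{proof}

\begin{corollary}\label{cor:path}
If $(W,\Gamma,\theta')$ is minimal, then $\D(W,\Gamma,\theta)$ has a semi-orthogonal decomposition into categories of wall models followed by $\D(W,\Gamma,\theta')$.
\end{corollary}

\begin{proof}
After a perturbation, the segment from $\theta$ to $\theta'$ meets one wall at a time. If $\langle\lambda,\theta\rangle>0>\langle\lambda,\theta'\rangle$, then minimality gives $c=-\langle\lambda,\kappa\rangle\ge0$.
\end{proof}

Finally we recall the dictionary with fans. Suppose that $W=m_1+\dots+m_n$ with $m_i=\prod_jx_j^{v_{ji}}$ independent, and that $\Gamma=\Gamma_W$, so that $G=\ker m$. The vectors $v_j=(v_{j1},\dots,v_{jn})$ span $\Q^n$. Write $\theta=\sum\psi_j\beta_j$. The complement of a set $\tau$ is stable if and only if there is a linear function $q$ with
\begin{equation}\label{eq:gale}
q(v_j)+\psi_j\ge0\text{ for all }j,\quad\text{with equality for }j\in\tau.
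\end{equation}
These sets $\tau$ form the stacky fan of $X$, with ray generators among the $v_j$. A variable which belongs to no $\tau$ is invertible on $U_\theta$. If the remaining $v_j$ span, it may be set equal to $1$ without changing $[U_\theta/\Gamma]$. The invariant monomials are the products $\prod m_i^{q_i}$ with $q$ integral and $q(v_j)\geq0$ for all $j$. Hence the model is complete if every coordinate axis contains a nonzero $v_j$.

\section{Existence of Exceptional Collections}

\subsection{Warm-up: quadrics}

The induction will end at the following models.

\begin{lemma}\label{lem:quadric}
Let $M=(F,\Gamma,\theta)$ be a minimal model with $\deg F\le2$. Then every Ext-finite direct factor of $\D(M)$ has a full exceptional collection.
\end{lemma}

\begin{proof}
Let $V$ be the ambient affine space. We may assume that $F$ has a critical point in $U_\theta$, since otherwise $\D(M)=0$. The critical locus in $V$ is an invariant affine subspace, so it contains a $\Gamma$-fixed point. Translation by this point preserves $U_\theta$, as do equivariant linear changes of coordinates. We may thus assume that $F$ is a quadratic form whose radical $K$ is a coordinate subspace. The twists of $\cO_K$ by characters split-generate $\D(M)$, and
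\[
\mathcal Ext^*(\cO_K,\cO_K)=\cO_K\otimes\operatorname{Cl}(V/K),
\]
where $\operatorname{Cl}$ denotes the Clifford algebra.

Suppose first that $K=0$. Then $\theta=0$ is generic, so $G$ is finite. Take the sum of the twists of $\cO_K$ over representatives of $\widehat\Gamma/\Z\chi$. Its total Ext algebra is $(\operatorname{Cl}(V)\otimes\operatorname{End}\C[G])^G\cong\operatorname{Cl}(V)\rtimes G$, which is semisimple. A finite-dimensional $\Z$-graded semisimple algebra is a product of endomorphism algebras of graded vector spaces. Hence $\D(M)$ is generated by finitely many orthogonal exceptional objects, and so is every direct factor.

Suppose now that $K\ne0$. As $K$ meets $U_\theta$, the cone generated by the weights of $K$ contains $\theta$, and by minimality it contains $\kappa$. The weights of the self-dual $G$-representation $V/K$ sum to zero. So the weights of $K$ satisfy a linear relation with all coefficients positive. In other words, there is a nonconstant $G$-invariant monomial $g$ on $K$.

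A nonzero direct factor contains the image of a nonzero idempotent $e$ of some twist of $\cO_K$. This image has nonempty support, so $e$ gives a nonzero section of the free $\cO_K$-module displayed above. The endomorphisms $e,ge,g^2e,\dots$ of the image are then linearly independent. Thus the only Ext-finite direct factor is zero.
\end{proof}

\subsection{Undoing a monomial substitution}

The next result holds for $F$ of any degree. For $I\subseteq\{1,\dots,k\}$, let $F_I$ be the restriction of $F$ to $\A^I$.

\begin{theorem}\label{thm:reduce}
Let $M=(W,\Gamma,\theta)$ be a model with $W=F(m_1,\dots,m_k)$, where the $m_i$ are independent and $G$ is large for $m$. Let $\cC$ be an Ext-finite direct factor of $\D(M)$. Then $\cC$ has a semi-orthogonal decomposition in which every component is a direct factor of the category of a minimal model with potential $F_I$, for some $I$.
\end{theorem}

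\begin{proof}
Let $\delta$ be the number of coordinate subgroups $\gm\subseteq\gm^N$ contained in $G$. We use induction on $(N-r,\delta)$, ordered lexicographically. This pair is smaller for every wall model. Indeed, $N-r$ drops if at least two $c_j$ are nonzero. If only one is nonzero, then $G=\lambda(\gm)\times G_0$ with $\lambda(\gm)$ a coordinate subgroup, so $N-r$ is unchanged and $\delta$ drops.

By Lemma~\ref{lem:large}, we may discard the $m_i$ on which $F$ does not depend. We shall construct an enlargement with the following properties:
\begin{enumerate}[label=(\roman*)]
\item it satisfies the hypotheses of the theorem, with the same $F$ and the same pair $(N-r,\delta)$;
\item for some minimal $\theta'$, either $U_{\theta'}$ is empty, or $([U_{\theta'}/\widetilde\Gamma],\widetilde W)$ is isomorphic to a minimal model with potential $F$.
\end{enumerate}
This suffices. By Lemma~\ref{lem:enlarge}, $X$ is open in a separated stack $\widetilde X=[U_{\tilde\theta}/\widetilde G]$. By Lemmas~\ref{lem:proper}(a) and~\ref{lem:extend}, $\cC$ is a direct factor of $\D(\widetilde W,\widetilde\Gamma,\tilde\theta)$. Decompose this category by Corollary~\ref{cor:path}, and apply Lemma~\ref{lem:factor}. The last component has the required form by (ii). The others are Ext-finite direct factors of categories of wall models, to which the induction hypothesis applies by (i) and Lemma~\ref{lem:large}.

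\smallskip
\emph{Case 1: $\ker m\not\subseteq G$.} Since $G$ is large, $\ker m$ has a one-parameter subgroup $u$ which is not contained in $G$. Adjoin variables $z_1,z_2$ and put $\widetilde W=W$. Let $\widetilde\Gamma$ be generated by $\Gamma$ and the transformations
\[
(x,z_1,z_2)\mapsto(u(s_1/s_2)\cdot x,\ s_1z_1,\ s_2z_2),\qquad s_1,s_2\in\gm.
\]
The coordinate subgroups of $z_1$ and $z_2$ are not contained in $\widetilde G$, by the choice of $u$. So (i) holds. The one-parameter subgroup $s_1=s_2$ has weights $(0,\dots,0,1,1)$, and it pairs negatively with $\kappa$. Hence $U_{\theta'}$ is empty for $\theta'$ near $\kappa$.

\smallskip
\emph{Case 2: $\ker m\subseteq G$.} Adjoin variables $z_1,\dots,z_k$ and put
\[
\widetilde W=F(z_1m_1,\dots,z_km_k).
\]
Let $\widetilde\Gamma$ be generated by $\Gamma$ and the torus $\{(t,m(t)^{-1})\mid t\in\gm^N\}$, which fixes $\widetilde W$. The subgroup fixing $z$ is $\Gamma\cdot\ker m=\Gamma$, so this is an enlargement. The common kernel of the monomials $z_im_i$ is the torus just described, so $\widetilde G$ is large. Since $\widetilde W$ depends on each $z_i$, the number $\delta$ is unchanged. This proves (i).

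Write $m_i=\prod_jx_j^{a_{ij}}$. Our torus has one-parameter subgroups $\lambda_1,\dots,\lambda_N$, where $\lambda_j$ has weight $1$ on $x_j$, weight $0$ on the other $x$-variables, and weight $-a_{ij}$ on $z_i$. Thus
\[
\langle\lambda_j,\kappa\rangle=\sum_ia_{ij}-1.
\]
If some $x_j$ occurs in no $m_i$, then $U_{\theta'}$ is empty near $\kappa$, as in Case 1. Otherwise all these numbers are nonnegative. Let $\Gamma'\subseteq\widetilde\Gamma$ be the subgroup fixing all $x_j$, and let $G'=\Gamma'\cap\widetilde G$. The group $\widetilde G$ is the product of $G'$ and our torus. We can therefore choose a generic $\eta$ with $\eta|_{G'}$ generic and $\langle\lambda_j,\eta\rangle>0$ for all $j$. Put $\theta'=\kappa+\epsilon\eta$ with $\epsilon>0$ small.

An equation $\theta'=\sum s_j\beta_j+\sum t_i\zeta_i$ in the weights of $\widetilde G$ is equivalent to
\[
\theta'|_{G'}=\sum_it_i\zeta_i|_{G'},\qquad s_j=\langle\lambda_j,\theta'\rangle+\sum_ia_{ij}t_i\quad(1\le j\le N).
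\]
If all $t_i\ge0$, then all $s_j>0$. Hence $U_{\theta'}=\gm^N\times U_{\theta'|_{G'}}$. Setting $x=1$ gives the model $(F,\Gamma',\theta'|_{G'})$. It is minimal because $\kappa|_{G'}=-\sum\zeta_i|_{G'}$. This proves (ii).
\end{proof}

\subsection{The length of the collection}

Let $M$ be complete. For $J\subseteq\{1,\dots,N\}$, let $G_J\subseteq G$ be the subgroup fixing the variables in $J$, and let $k_J$ be the number of $m_i$ which involve only these variables. Suppose that $J$ is stable. Its weights span $\widehat G_\Q$, so $G_J$ is finite. These $k_J$ monomials give independent relations among the weights, so $k_J\le|J|-r$. Call a stable set \newterm{balanced} if equality holds, and define
\begin{equation}\label{eq:nu}
\nu(M):=\sum_{J\text{ balanced}}(-1)^{|J|-r}\,|G_J|.
\end{equation}
Restrictions of complete models are complete, since restriction is surjective on invariants. In particular this applies to wall models.

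\begin{lemma}\label{lem:nu}
For a wall-crossing of complete models, $\nu(M_+)-\nu(M_-)=c\,\ell\,\nu(M_0)$.
\end{lemma}

\begin{proof}
A set is stable for $\theta_+$ but not for $\theta_-$ exactly when it has the form $J=J_0\sqcup J_+$, where $J_0$ is stable for $M_0$ and $J_+$ is a nonempty set of indices with $c_j>0$. The $m_i$ are $\lambda$-invariant, so $k_J=k_{J_0}\le|J_0|-(r-1)$. Hence $J$ is balanced if and only if $J_0$ is balanced and $J_+$ consists of a single index $j$.

The group $G_{J_0}$ has identity component $\lambda(\gm)$ and has $\ell\,|(G_0)_{J_0}|$ components. Therefore $|G_J|=c_j\ell\,|(G_0)_{J_0}|$, and these sets contribute $\ell\,\nu(M_0)\sum_{c_j>0}c_j$ to $\nu(M_+)$. Subtract the analogous contribution to $\nu(M_-)$.
\end{proof}

\begin{proposition}\label{prop:length}
If $M$ is complete, then $\D(M)$ has a full exceptional collection of length $\nu(M)$.
\end{proposition}

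\begin{proof}
Assume $X\neq\emptyset$, and follow the induction of Theorem~\ref{thm:reduce}. Setting $z=1$ embeds $\C[x,z]^{\widetilde G}$ in $\C[x]^G$, so both enlargements are complete. The open immersion $X\subseteq\widetilde X$ is then an equality, because both stacks are irreducible and proper over $\A^k$. Thus enlarging changes neither $\D(M)$ nor $\nu(M)$.

By Theorem~\ref{thm:wall}, Lemma~\ref{lem:nu} and induction, it remains to treat the minimal model in (ii). This is either empty, or the linear potential $z_1+\dots+z_k$ on $\A^k$ with $G'$ trivial. In the latter case $\nu=(1-1)^k$. The category is zero if $k>0$, and it is $\D^b(\C)$ if $k=0$.
\end{proof}

\subsection{Mirrors of nondegenerate singularities}\label{sec:newton}

Let $f\in\C[y_1,\dots,y_n]$ have an isolated singularity at $0$. Its Newton polyhedron $\Delta_f$ is the convex hull of its exponents plus $\mathbb R^n_{\geq0}$. The compact faces form the Newton diagram. We assume that $f$ is nondegenerate: for each compact face, the part of $f$ on that face has no critical point in $\gm^n$. One calls $f$ \newterm{convenient} if $\Delta_f$ meets every axis. For convenient $f$, Kouchnirenko's theorem \cite{Kou76} states that
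\begin{equation}\label{eq:kou}
\mu(f)=\sum_{I\subseteq\{1,\dots,n\}}(-1)^{n-|I|}\,|I|!\operatorname{vol}_{|I|}(\mathbb R^I_{\ge0}\setminus\Delta_f).
\end{equation}

Choose a list $v_1,\dots,v_N$ of lattice points of $\Delta_f$ which spans $\Q^n$ and includes the vertices. Generic heights $h_j$ on these points determine a regular triangulation $\Sigma$ of the Newton diagram. Let $U_\Sigma\subseteq\A^N$ consist of the points whose vanishing coordinates form a simplex of $\Sigma$, possibly the empty one. Define
\[
f^T:=\sum_{i=1}^n\prod_{j=1}^Nx_j^{v_{ji}},\qquad \D_f:=\D[U_\Sigma,\Gamma_{f^T},f^T].
\]
Proposition~\ref{prop:adjacent} will show that the choices do not matter. If $f=w^T$ is invertible and the $v_j$ are its exponents, then $f^T=w$ and $U_\Sigma=\A^n$.

\begin{lemma}\label{lem:convenient}
If $f$ is convenient, then $\D_f=\D(M)$ for a complete minimal model $M$ with $\nu(M)=\mu(f)$.
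\end{lemma}

\begin{proof}
Take $\theta=\kappa+\epsilon\sum h_j\beta_j$. For $\epsilon=0$, the functions $q$ in \eqref{eq:gale} are positive on the axes, and \eqref{eq:gale} says that $\tau$ lies in a compact face of $\Delta_f$. For small $\epsilon>0$ it says that $\tau\in\Sigma$. So $U_\theta=U_\Sigma$, and the model is complete and minimal.

Since $r=N-n$, the complement $J$ of $\tau\in\Sigma$ is balanced exactly when $\tau$ spans a coordinate subspace $\mathbb R^I$. In that case $|J|-r=n-|I|$, and $|G_J|$ is the absolute value of the determinant of $(v_j)_{j\in\tau}$ in $\Z^I$. Thus \eqref{eq:nu} becomes \eqref{eq:kou}.
\end{proof}

For general $f$, let $I$ index the axes which miss $\Delta_f$. Put $f_b=f+\sum_{i\in I}t_iy_i^b$ with general coefficients $t_i$. For $b\gg0$, this polynomial is nondegenerate by Bertini's theorem, and $\mu(f_b)=\mu(f)$ by finite determinacy.

\begin{lemma}\label{lem:nonconvenient}
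There are arbitrarily large $b$ for which $\D_f\cong\D_{f_b}$, for a suitable triangulation of the diagram of $f_b$.
\end{lemma}

\begin{proof}
For $b\gg0$, each compact face of $\Delta_f$ is a face of $\Delta_{f_b}$. Add the points $be_i$, $i\in I$, with generic heights. We obtain a triangulation $\Sigma_b$, in which $\Sigma$ consists of the simplices without new vertices, and a complete model $M_b$. It suffices to show that $f_b^T$ has no critical points on the divisors where a new variable vanishes.

Restrict to an infinite set of $b$ for which $\Sigma_b$ has a fixed combinatorial type. A simplex with $s$ new vertices contributes a constant multiple of $b^s$ to \eqref{eq:nu}. Hence $\nu(M_b)=P(b)$ for a polynomial $P$. By Lemma~\ref{lem:convenient}, $P$ is the constant $\mu(f)$.

Let $M_b^i$ be the restriction of $M_b$ to the divisor of $be_i$. The subgroup of $G$ acting trivially on this divisor has order $b$. So $b\,\nu(M_b^i)$ is the sum of the contributions of the simplices containing $be_i$, and
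\[
\sum_{i\in I}\nu(M_b^i)=P'(b)=0.
\]
By Proposition~\ref{prop:length}, each term is nonnegative, and therefore $\D(M_b^i)=0$. By Lemma~\ref{lem:proper}(b), the restriction of $f_b^T$ to the divisor has no critical points. Hence neither does $f_b^T$ along the divisor.
\end{proof}

\begin{proposition}\label{prop:adjacent}
The category $\D_f$ has a full exceptional collection of length $\mu(f)$. If $g$ is another nondegenerate isolated singularity with $\Delta_f\subseteq\Delta_g$, then for any choices
\[
\D_f=\langle E_1,\dots,E_{\mu(f)-\mu(g)},\D_g\rangle
\]
with all $E_i$ exceptional.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:nonconvenient}, applied first to $g$ and then to $f$ with a larger $b$, we may assume that both are convenient. The first claim follows from Lemma~\ref{lem:convenient} and Proposition~\ref{prop:length}.

Concatenating the two lists of lattice points gives a common enlargement. By Lemma~\ref{lem:enlarge} and properness over $\A^n$, one of its chambers has category $\D_f$. Giving large heights to the points chosen for $f$ produces a minimal chamber with category $\D_g$. Apply Corollary~\ref{cor:path}, and Proposition~\ref{prop:length} to the wall models. The number of $E_i$ is determined by the ranks of the Grothendieck groups.
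\end{proof}

\section{Existence of Tilting Objects}

\subsection{An obstruction}

Lemma~\ref{lem:silting}(b) rules out tilting objects as soon as the Serre functor shifts some object backwards.

\begin{example}\label{ex:counter}
Let $X$ be the fourfold blow-up of $\A^2$ whose fan has ray generators
\[
(1,0),\ (3,1),\ (5,2),\ (2,1),\ (1,1),\ (0,1).
\]
With $W=y_1+y_2$ it defines a complete model $M$ with maximal symmetry group, and $\nu(M)=5-2+1=4$. On the chart of the cone spanned by $(2,1)$ and $(5,2)$ we have $W=x_1^2x_2^5+x_1x_2^2$. The group $\Gamma/G\cong\gm$ acts there with weights $(3,-1)$. The origin $p$ is a singular point of $W^{-1}(0)$, so $\cO_p\ne0$ in $\D(M)$. Moreover
\[
\mathsf S(\cO_p)=\cO_p(-2\chi)[2]=\cO_p[-2].
\]
Any aisle contains some shift of $\cO_p$. If $T$ were tilting, then $\cU_T$ would contain all shifts of $\cO_p$, so that $\Hom(T,\cO_p[i])=0$ for all $i$. This is impossible because $T$ generates.
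\end{example}

\subsection{Blow-ups and root stacks}

Let $Y$ be the blow-up of $\A^n$ at the origin, and let $\cO(1)$ be the ideal sheaf of the exceptional divisor. A \newterm{tower} is a toric stack obtained from $Y$ by a sequence of blow-ups along strata and root constructions along toric divisors. Here a \newterm{stratum} is a nonempty intersection of toric divisors, including the whole stack. Put
\[
W_d=y_1^d+\dots+y_n^d,\qquad\Gamma_d=\{t\in\gm^n\mid t_1^d=\dots=t_n^d\},\qquad\chi(t)=t_1^d.
\]
For a stratum $Z$ of a tower, write $\D_d(Z)=\D[Z,\Gamma_d,W_d]$. Throughout this subsection $Z$ is fixed and $d$ tends to infinity. All functors are derived.

A \newterm{twist} is a $\Gamma_d$-equivariant line bundle on $Y$ of the form $L=\cO(i)\otimes\xi$, with $\xi$ a character, or a pull-back of such a bundle. Let $\wt(L)$ be the weight of the scalars $\gm\subseteq\Gamma_d$ on its fibres over the exceptional divisor. Thus $\wt\cO(1)=-1$ and $\wt\cO(\chi)=d$.

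A \newterm{test complex} on $Z$ is a finite direct sum of shifts of $\gm^n$-equivariant coherent sheaves supported over $0\in\A^n$. It is killed by $W_d$ for $d\gg0$, and then defines an object of $\D_d(Z)$. For a test complex $A$, let $\langle A\rangle_d\subseteq\D_d(Z)$ be the smallest subcategory which is closed under extensions and summands and contains
\[
A\otimes L[t]\quad\text{for all twists $L$ and integers $t$ with}\quad t+2\wt(L)/d\ge0.
\]
A test complex $B$ is \newterm{small} if $\dim\supp\mathcal H^i(B)<-i$ whenever $\mathcal H^i(B)\ne0$.

\begin{lemma}\label{lem:functor}
Let $\Phi$ be the pull-back or push-forward along a proper equivariant map of strata over $Y$, or the tensor product with a $\gm^n$-equivariant vector bundle. Let $A$ be a test complex, and put $A'=\bigoplus_i\mathcal H^i(\Phi A)[-i]$. Then $\Phi\langle A\rangle_d\subseteq\langle A'\rangle_d$ for $d\gg0$. If $A$ is small, then so is $A'$.
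\end{lemma}

\begin{proof}
Regard $A$ as a dg module over the Koszul algebra $\cO[\eta]$, where $\deg\eta=-1$ and $\partial\eta=W_d$. Such a module gives a factorization with differential $\partial+\eta$, and this construction commutes with $\Phi$. The canonical truncations of the dg module $\Phi A$ are dg submodules. So the factorization $\Phi A$ is an iterated extension of the objects $\mathcal H^i(\Phi A)[-i]$. Since $\Phi$ commutes with twists, the inclusion follows.

The last assertion will be needed, and is meant, for tensor products, push-forwards, and pull-backs along closed immersions. For the first and third it is clear, since they are right exact and do not enlarge supports. For a push-forward it follows from $\dim\supp R^i\pi_*\cG\le\dim\supp\cG-i$.
\end{proof}

\begin{definition}
A stratum $Z$ is \newterm{good} if for $d\gg0$ the categories $\D_d(Z)$ have silting objects whose aisles $\cU_d(Z)$ satisfy:
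\begin{enumerate}[label=(G\arabic*)]
\item there is a test complex $A$, in degrees $\le0$, with $\cU_d(Z)\subseteq\langle A\rangle_d$ for $d\gg0$;
\item for each small test complex $B$, we have $\langle B\rangle_d\subseteq\cU_d(Z)$ for $d\gg0$.
\end{enumerate}
\end{definition}

We recall two standard decompositions. Let $q\colon E\to C$ be either the projectivization of a sum of $c$ line bundles, with tautological subbundle $\cN$, or the gerbe of $c$-th roots of a line bundle, with universal root $\cN$. Then
\begin{equation}\label{eq:bundle}
\D_d(E)=\langle q^*\D_d(C)\otimes\cN^{c-1},\dots,q^*\D_d(C)\otimes\cN,\ q^*\D_d(C)\rangle.
\end{equation}
The component belonging to $\cN^i$ is computed by the functor
\[
\rho_i=q_*(-\otimes\Omega_q^i\otimes\cN^{-i})[i],\qquad\text{respectively}\qquad\rho_i=q_*(-\otimes\cN^{-i}).
\]
Next let $\pi\colon Z'\to Z$ be either the blow-up along a stratum $C$ of codimension $c$, or the $c$-th root stack along a toric divisor $C$. Let $j\colon E\to Z'$ be the reduced preimage of $C$. Then $E\to C$ is as above with $\cN=\cO_E(E)$, and
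\begin{equation}\label{eq:blowup}
\D_d(Z')=\langle\Phi_{c-1}\D_d(C),\dots,\Phi_1\D_d(C),\ \pi^*\D_d(Z)\rangle,\qquad\Phi_i=j_*(q^*(-)\otimes\cN^i).
\end{equation}
For sheaves these decompositions are due to Orlov \cite{Orl92} and Ishii--Ueda \cite{IU15}; see \cite{LS16} for factorizations. In our equivariant setting they are the cases of \cite[Theorem 3.5.2]{BFK19} in which the nonzero weights of $\lambda$ are $(1,\dots,1)$, $(c)$, $(1,\dots,1,-1)$ and $(c,-1)$.

\begin{lemma}\label{lem:base}
Every stratum of $Y$ is good.
\end{lemma}

\begin{proof}
A stratum $Z$ is either a projective space $P=\PP^s$, or the total space $\sigma\colon Z\to P$ of $\cO_P(-1)$. In the second case we identify $P$ with the zero section. We construct a silting aisle $\cU_d\subseteq\langle\cO_P\rangle_d$ with the following property.
\begin{itemize}
\item[$(\dagger)$] Let $\cG$ be a $\gm^n$-equivariant coherent sheaf on $P$ tensored with a twist, and suppose that the scalars act on $\cG$ with weight $a$. Then $\cG[t]\in\cU_d$ whenever $t+2a/d\ge\dim\supp\cG$.
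\end{itemize}
This implies (G2). Indeed, the sheaves in a small test complex have finite filtrations by sheaves on $P$, each of a single weight. These weights do not depend on $d$, so they are at least $-d/2$ for $d\gg0$. The strict inequality in the definition of smallness absorbs this error. Since $[2]=-\otimes\cO(\chi)$, it is enough to prove $(\dagger)$ for $0\le a\le d-1$. Put $e=\dim\supp\cG$.

Let $\cP_a$ be the bounded derived category of $\Gamma_d$-equivariant coherent sheaves of weight $a$ on $P$. By Beilinson's theorem, it has a tilting bundle $T_a$, namely the sum of the twists $\cO(i)\otimes\xi$ of weight $a$ with $0\le i\le s$. We equip $\cP_a$ with the silting object $T_a[\lceil-2a/d\rceil]$. Since $\operatorname{Ext}^i(T_a,\cG)=0$ for $i>e$, its aisle contains $\cG[t]$ whenever $t+2a/d\ge e$.

If $Z=P$, then $W_d=0$ and $\D_d(Z)=\cP_0\oplus\dots\oplus\cP_{d-1}$. This settles the first case.

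In the second case, $W_d=p^dg$, where $p$ is the equation of $P$ and $g$ defines the Fermat hypersurface $Q\subseteq P$ of degree $d$. The stack $[Z/\mu_d]$ is the $d$-th root stack of the total space of $\cO_P(-d)$ along its zero section. On that total space, the potential is $g$ times the fibre coordinate. By Kn\"orrer periodicity \cite{Hir17}, its factorization category is the derived category of $Q$ with the action of $\Gamma_d/\gm$. Apply the root stack decomposition \eqref{eq:blowup} and tensor with $\cO(1)$. The result is
\[
\D_d(Z)=\langle\cP_{d-2},\dots,\cP_0,\ \Psi(\mathcal Q)\rangle
\]
(compare \cite{HO23}). Here $\mathcal Q$ is the derived category of equivariant sheaves of weight $d-1$ on $Q$, and $\Psi(\mathcal F)$ is the push-forward to $Z$ of $\sigma^*\mathcal F(d)[1]$.

If $g$ is a nonzerodivisor on a sheaf $\cG$ on $P$, there is an exact sequence
\[
0\to\sigma^*(\cG/g\cG)(d)\xrightarrow{\,p^d\,}\sigma^*\cG/W_d\sigma^*\cG\to\sigma^*\cG/p^d\sigma^*\cG\to0.
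\]
Its middle term is zero in $\D_d(Z)$. So for $\cG$ of weight $d-1$,
\begin{equation}\label{eq:psi}
\Psi(\cG|_Q)\cong\sigma^*\cG/p^d\sigma^*\cG.
\end{equation}
The right side is filtered by $\cG,\cG(1),\dots,\cG(d-1)$, of weights $d-1,d-2,\dots,0$, with $\cG$ as a quotient.

Up to a finite group acting trivially, $[Q/(\Gamma_d/\gm)]$ is a Geigle--Lenzing projective space, a point, or empty. Hence $\mathcal Q$ has a tilting bundle $T_Q$ which is a sum of twists \cite{HIMO23}. Glue $\Psi(T_Q)$ to the chosen silting objects of $\cP_0,\dots,\cP_{d-2}$ by Lemma~\ref{lem:silting}(a). The resulting aisle $\cU_d$ lies in $\langle\cO_P\rangle_d$, by \eqref{eq:psi}. It satisfies $(\dagger)$ for $0\le a\le d-2$.

Finally let $a=d-1$. The hypothesis of $(\dagger)$ gives $t\ge e-1$, because $t$ is an integer. The associated subvarieties of $\cG$ are coordinate subspaces, and $g$ vanishes identically on none of them. So \eqref{eq:psi} applies, and $\dim\supp\cG|_Q\le e-1$. Therefore $\Psi(\cG|_Q)[t]\in\cU_d$. Also $\cG(i)[t+1]\in\cU_d$ for $1\le i\le d-1$, by the cases already treated. Since $\cG[t]$ is an iterated extension of these objects, it lies in $\cU_d$.
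\end{proof}

\begin{lemma}\label{lem:step}
In the situation of \eqref{eq:bundle}, if $C$ is good then so is $E$. In the situation of \eqref{eq:blowup}, if $Z$ and $C$ are good then so is $Z'$.
\end{lemma}

\begin{proof}
In both cases, glue the silting objects of the components by Lemma~\ref{lem:silting}(a). The embedding functors are right exact on sheaves, so (G1) follows from Lemma~\ref{lem:functor}.

For (G2), let $B$ be small and let $\mathcal F\in\langle B\rangle_d$. It suffices to show that all components of $\mathcal F$ lie in their aisles, for $d$ large in terms of $B$. The functors $\rho_i$, $j^*$ and $\pi_*$ preserve smallness in the sense of Lemma~\ref{lem:functor}. This settles the case of \eqref{eq:bundle}.

In the case of \eqref{eq:blowup}, let $\pi^*\mathcal F_0$ and $\Phi_i\mathcal F_i$ be the components of $\mathcal F$. We know that $\mathcal F_0=\pi_*\mathcal F\in\cU_d(Z)$ and that $\rho_i(j^*\mathcal F)\in\cU_d(C)$. Now $j^*\pi^*\mathcal F_0$ is pulled back from $C$, while $j^*\Phi_i\mathcal F_i$ is an extension of $q^*\mathcal F_i\otimes\cN^i$ by $q^*\mathcal F_i\otimes\cN^{i-1}[1]$. Putting $\mathcal F_c=0$, we obtain triangles
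\[
\mathcal F_{i+1}\to\mathcal F_i\to\rho_i(j^*\mathcal F)\to\mathcal F_{i+1}[1],\qquad1\le i\le c-1.
\]
By descending induction, $\mathcal F_i\in\cU_d(C)$ for all $i\geq1$.
\end{proof}

\begin{proposition}\label{prop:tower}
If $X'$ is a tower, then $\D_d(X')$ has a tilting object for all $d\gg0$.
\end{proposition}

\begin{proof}
After one step in the construction of a tower, every stratum is isomorphic to an earlier stratum, or is a blow-up, root stack, projective bundle or root gerbe over one. The centres are earlier strata as well. By Lemmas~\ref{lem:base} and~\ref{lem:step}, all strata of $X'$ are therefore good, including $X'$ itself.

Let $A$ be as in (G1) for $X'$. The fibre of $X'$ over $0$ has dimension at most $n-1$, so $A\otimes\omega_{X'}[n]$ is small. Hence for $d\gg0$,
\[
\mathsf S\,\cU_d(X')\subseteq\langle A\otimes\omega_{X'}[n]\rangle_d\subseteq\cU_d(X').
\]
The stack $X'$ has coarse space projective over $\A^n$, so it defines a complete model $M'$, and $\D_d(X')=\D(M'^{(d)})$. This category has a full exceptional collection by Proposition~\ref{prop:length}. Now apply Lemma~\ref{lem:silting}(b).
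\end{proof}

\subsection{Crepant subdivisions}

Let $M$ be a nonempty complete model with maximal symmetry group. Its fan $\Sigma$ has support $\mathbb R^n_{\ge0}$. Let $\phi_M$ be the function which is linear on each cone and equals $1$ on the ray generators.

\begin{lemma}\label{lem:crepant}
Let $M$ and $M'$ be two such models. If the fan $\Sigma'$ of $M'$ refines $\Sigma$ and $\phi_M=\phi_{M'}$, then $\D(M)\cong\D(M')$.
\end{lemma}

\begin{proof}
We may assume that all variables correspond to rays. The generators of $\Sigma$ are then among the generators $v_j$ of $\Sigma'$. Let $\psi$ and $\psi'$ be strictly convex piecewise linear functions which define the two fans through \eqref{eq:gale}. We vary the character of $M'$ near $\theta_*=\sum\psi(v_j)\beta_j$. Perturbing $\psi$ to $\psi+\epsilon\psi'$ gives $\Sigma'$. Slightly raising the coefficients at the new generators gives $\Sigma$. So the two categories are connected by wall-crossings arbitrarily close to $\theta_*$.

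Consider such a crossing with nonempty wall model. The cone generated by the $\beta_j$ with $c_j=0$ contains the crossing point, and hence contains $\theta_*$. By \eqref{eq:gale} and the strict convexity of $\psi$, the $v_j$ with $c_j\ne0$ lie in one cone of $\Sigma$. The function $\phi_M$ is linear on that cone. Applying it to the relation $\sum c_jv_j=0$ gives $c=0$. By Theorem~\ref{thm:wall}, every crossing is an equivalence.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the critical locus is proper, then $\D(M)$ is Ext-finite. Apply Theorem~\ref{thm:reduce} with $\cC=\D(M)$. Each component of the resulting decomposition has a full exceptional collection by Lemma~\ref{lem:quadric}. Conversely, a full exceptional collection makes $\D(M)$ Ext-finite, and then the critical locus is proper by Lemma~\ref{lem:proper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ci}]
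Take $W=\sum_ap_af_a$ on $\A^{n+c}$ and $\Gamma=\Gamma_W\cong H\times\gm$, so that $G\cong H$. Since $\dim G=1$, the exponent vectors of $W$ span a space of dimension $n+c-1$. In case (a), $W$ is therefore linear in independent monomials. In case (b), it is bilinear in the $p_a$ and the given monomials.

The two chambers give the open sets $\{x\ne0\}$ and $\{p\ne0\}$. Because the singularity is isolated, the critical loci in them are $\{p=0,\ f=0\}$ and $\{x=0\}$. Both are proper modulo $H$, so Theorem~\ref{thm:main} applies.

By Kn\"orrer periodicity \cite{Hir17}, the first category is the derived category of $[(\Spec R\setminus0)/H]$. Likewise $\D[\A^{n+c},\Gamma,W]$ is the derived category of finitely generated $L$-graded $R$-modules, and the perfect complexes correspond to the objects supported on $\{p=0\}$. So the second category is $\D^L_{\mathrm{sg}}(R)$, which is already idempotent complete because $R$ is positively graded.
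\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tilt}]
Part (a) is Proposition~\ref{prop:length}, and part (c) is Example~\ref{ex:counter}.

For (b) we may assume $X\neq\emptyset$. By De Concini and Procesi \cite{DP85}, a smooth fan can be made to refine any given fan with the same support by a sequence of blow-ups along strata. Apply this to the fan of $Y$, to obtain a refinement $\Sigma'$ of the fan of $M$. Choose $d_1$ such that $d_1/\phi_M(u)$ is an integer for every primitive ray generator $u$ of $\Sigma'$. Let $X'$ be the tower obtained by taking a root of this order along the divisor of $u$, for each $u$.

Then $\D_d(X')$ is the category of the complete model with fan $\Sigma'$ and generators $dd_1u/\phi_M(u)$. The piecewise linear function of this model is $\phi_M/(dd_1)$, which is also that of $M^{(dd_1)}$. By Lemma~\ref{lem:crepant}, $\D(M^{(dd_1)})\cong\D_d(X')$. By Proposition~\ref{prop:tower}, this category has a tilting object for all $d$ greater than or equal to some $d_2$. Take $d_0=d_1d_2$.
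\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:newton}]
Part (a) is contained in Proposition~\ref{prop:adjacent}.

For (b), let $g$ be a general polynomial whose Newton polyhedron is the convex hull of all exponents of weighted degree at least that of $f$. Then $g$ is nondegenerate and semi-quasihomogeneous, so $\mu(g)=\mu(f)$. Proposition~\ref{prop:adjacent} gives $\D_f\cong\D_g$, and $\Delta_g$ depends only on the weights and the degree. If the weights divide the degree, we may therefore replace $f$ by a Fermat sum, where \cite{FU11} provides a tilting object.

For (c), let $M$ be the model of Lemma~\ref{lem:convenient}. Then $\D_{f(y_1^d,\dots,y_n^d)}=\D(M^{(d)})$, and Theorem~\ref{thm:tilt}(b) applies.
\end{proof}

\end{document}
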